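\documentclass[12pt]{amsart}

\usepackage{amssymb,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\mm{\mathfrak{m}}
\newcommand\xx{\mathbf{x}}
\newcommand\ve{\varepsilon}
\newcommand\ee{{\bm\varepsilon}}
\newcommand\minus{\smallsetminus}
\newcommand\ideal[1]{\langle #1\rangle}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\pd{pd}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\supp{supp}

\begin{document}

\title[Real-exponent polynomial rings revisited]{Flat and global
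dimension of real-exponent polynomial rings revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Geist and Miller states that the ring of real-exponent
polynomials in $n$ variables has flat dimension~$n$ and global
dimension~$n+1$.  The statement is false: both dimensions are
infinite.  Among the dense exponent groups they consider, the stated
pair of values is correct exactly for products of $n$ groups of rank
one, such as~$\QQ^n$, and there it has a short proof.  For graded
modules with real exponents, the flat dimension is~$n$, but the global
dimension is $n+1+\min\{\kappa,\lfloor n/2\rfloor\}$, where
$2^{\aleph_0}=\aleph_\kappa$.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

\subsection*{Overview}
Let $\kk$ be a field.  Geist and Miller assert that $R=\kk[\RR^n_+]$
has flat dimension~$n$ and global dimension~$n+1$
\cite[Corollary~2.10 and Theorem~3.6]{GM}, and that so does
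$R_G=\kk[G\cap\RR^n_+]$ whenever the subgroup $G\subseteq\RR^n$ meets
each coordinate axis densely \cite[Theorem~4.3]{GM}.  These assertions
are false, so they cannot be proved at their stated strength.  For
every $n\geq1$ and every field, both dimensions of~$R$ are infinite
(Corollary~\ref{c:infinite}).  This note gives short proofs of what
holds instead.
\begin{enumerate}
\item
The ring $R_G$ has flat dimension~$n$ and global dimension~$n+1$ if
and only if $G$ is a product of $n$ subgroups of~$\RR$ of rank one
(Theorem~\ref{t:which}).
\item
If only graded modules are counted, the values $n$ and $n+1$ are
correct for every countable product~$G$ (Corollary~\ref{c:flat} and
Theorem~\ref{t:n+1}).
\item
The graded flat dimension of~$R$ is~$n$ (Corollary~\ref{c:flat}).  Its
graded global dimension is
\[
  n+1+\min\{\kappa,\lfloor n/2\rfloor\},
  \qquad\text{where } 2^{\aleph_0}=\aleph_\kappa
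\]
(Theorem~\ref{t:graded}).  This equals $n+1$ only for $n=1$.
\end{enumerate}

\subsection*{Background}
The obstruction to finiteness is classical.  Inverting the monomials
of~$R_G$ gives the group algebra~$\kk[G]$, whose homological
dimensions grow with the rank of~$G$; see Balcerzyk \cite{Bal64}.
Also classical is the principle that a countable direct limit raises
projective dimension by at most~$1$, and a limit of size~$\aleph_k$ by
at most $k+1$ \cite{Ber,Oso-upper}.  The bound $n+1$ for rational
exponents is a routine instance, parallel to the bound for perfect
closures in \cite[Theorem~8.1]{Asg}, and no novelty is claimed for it.
The lower bounds $n$ and $n+1$ are in~\cite{GM}, and the error there
does not affect them.

Osofsky showed that homological dimensions can detect the size of the
continuum \cite{Oso-CH}.  Mitchell brought this theme to ordered sets
\cite{Mit}, where Khusainov pursued it \cite{Khu94,Khu98}.  The
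closest precedent for item~(3) is Balcerzyk's theorem that the ordered
set~$\RR$ has Hochschild--Mitchell dimension~$3$ \cite{Bal81}.  In the
present language it says that a closed half-plane module over~$\RR^2$
has projective dimension~$3$, which is essentially the case $n=2$ of
the lower bound.  I know of no earlier source for the formula in
general or for the characterization in item~(1).

\subsection*{Methods}
The argument in \cite{GM} resolves $R$ over $R\otimes R$ by a limit of
Koszul complexes, and that step fails (Remark~\ref{r:error}).  Here
only ideals are resolved.  A finitely generated ideal with rational
exponents is extended from an ordinary polynomial ring, where
Hilbert's syzygy theorem applies, and a lemma of Auslander passes to
all ideals.  The matching lower bound adapts the telescope argument of
Bass \cite{Bas}.  The complete proof of the values $n$ and $n+1$, in
the cases where they are correct, runs from Lemma~\ref{l:auslander} to
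Theorem~\ref{t:n+1}.  It needs no resolution of the diagonal and no
Koszul complexes other than ordinary ones.

The graded formula has two further ingredients.  Each pair of
variables carries an uncountable antichain of monomials, which can add
one to the projective dimension.  Conversely, a set of exponents can
be approximated by countable data with an error whose dimension is
smaller by two.

\subsection*{Motivations}
Graded $R$-modules are the same as representations of the
poset~$\RR^n$, also called multiparameter persistence modules.
Whether their category has finite global dimension is a problem from
\cite[Section~7.1]{BM} that motivated~\cite{GM}, and the value $n+1$
has since been quoted for it \cite{BBS}.  Theorem~\ref{t:graded}
confirms finiteness and corrects the value.

\subsection*{Notation}
Throughout, $n\geq1$ and $e_1,\dots,e_n$ is the standard basis
of~$\RR^n$, which is ordered coordinatewise.  The letter $G$ denotes a
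subgroup of~$\RR^n$ such that each $G_i=\{t\in\RR\mid te_i\in G\}$ is
dense in~$\RR$.  Call $G$ a \emph{product} if
$G=G_1\times\dots\times G_n$, and set $\rank G=\dim_\QQ(G\otimes_\ZZ\QQ)$.
The ring~$R_G$ has a $\kk$-basis of monomials~$\xx^a$ for $a\in
G_+=G\cap\RR^n_+$, and $G=G_+-G_+$ by density.  The nonunit monomials
span an ideal~$\mm$, and $\kk$ as a module means $R_G/\mm$.  Tensor
products without a subscript are over~$\kk$.

Given positive $\ve_i\in G_i$, write $\xx^{[\ee]}$ for the sequence
$x_1^{\ve_1},\dots,x_n^{\ve_n}$.  The ring $R_G$ is free over the
polynomial ring $\kk[\xx^{[\ee]}]$, on the monomials $\xx^a$ with
$a_i<\ve_i$ for all~$i$.  In particular $\xx^{[\ee]}$ is a regular
sequence.

The \emph{graded} flat or global dimension of~$R_G$ is the supremum of
the flat or projective dimensions of its $G$-graded modules.  A graded
module is projective if and only if it is projective in the graded
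category, so all Ext groups below can be, and are, taken without
regard to the grading.  Standard facts about Ext, Tor, and Koszul
complexes are in \cite[Chapters~3 and~4]{Wei}.

\section{Flat dimension}\label{s:flat}

\begin{prop}\label{p:rank}
The flat dimension of $R_G$ is at least $\rank G$.
\end{prop}
\begin{proof}
Let $g_1,\dots,g_r\in G$ be linearly independent over~$\ZZ$.  The
group algebra $L=\kk[G]$ is a localization of~$R_G$, so it is flat
over~$R_G$.  It is also free over the Laurent polynomial ring
$\kk[\xx^{\pm g_1},\dots,\xx^{\pm g_r}]$, so
$\xx^{g_1}-1,\dots,\xx^{g_r}-1$ is a regular sequence in~$L$.  The
Koszul complex over~$L$ on this sequence is therefore an $R_G$-flat
resolution of $M=L/\ideal{\xx^{g_1}-1,\dots,\xx^{g_r}-1}$.  Let $N$ be
the one-dimensional module on which every monomial acts as~$1$.  Then
$L\otimes_{R_G}N=N$, and tensoring with~$N$ makes the Koszul
differentials zero.  Hence $\Tor_r^{R_G}(M,N)\cong N\neq0$.
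\end{proof}

\begin{cor}\label{c:infinite}
The ring $R=\kk[\RR^n_+]$ has infinite flat and global dimension.
\end{cor}
\begin{proof}
The group $\RR^n$ has infinite rank, and global dimension is at least
flat dimension.
\end{proof}

\begin{remark}\label{r:error}
Lemma~2.6 of \cite{GM} treats the Koszul complexes on $x^\ve-y^\ve$,
for real $\ve>0$, as a directed system.  A transition map from $\ve$
to~$\delta$ that is the identity in homological degree~$0$ requires
$x^\delta-y^\delta$ to divide $x^\ve-y^\ve$.  Setting $y=1$ gives
$x^\ve=1$ in $\kk[\RR/\ZZ\delta]$, so $\ve\in\ZZ\delta$.  No $\delta$
serves for both $\ve=1$ and $\ve=\sqrt2$, so the system is not
directed.
\end{remark}

The positive results use the following lemma
\cite[Proposition~3]{Aus}.

\begin{lemma}[Auslander]\label{l:auslander}
Let $M$ be the union of a well-ordered chain of submodules~$M_\alpha$
with $M_0=0$ and $M_\lambda=\bigcup_{\alpha<\lambda}M_\alpha$ at limit
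ordinals~$\lambda$.  If $\pd(M_{\alpha+1}/M_\alpha)\leq d$ for
all~$\alpha$, then $\pd M\leq d$.
\end{lemma}

The same holds for flat dimension, since Tor commutes with directed
unions.  Building a module one generator at a time shows that flat and
global dimension can be tested on the cyclic modules~$R_G/I$.  Using
homogeneous generators shows that their graded versions can be tested
on $R_G/I$ for monomial ideals~$I$.

\begin{lemma}\label{l:fg}
Let $G$ be a product and $I\subseteq R_G$ a finitely generated ideal.
If $\rank G=n$, or if $I$ is a monomial ideal, then $\pd I\leq n-1$.
\end{lemma}
\begin{proof}
If $\rank G=n$, then each $G_i$ has rank one, so its finitely
generated subgroups are cyclic.  The generators of~$I$ therefore lie
in a single polynomial ring $A=\kk[\xx^{[\ee]}]$, where they generate
an ideal~$I'$.  Hilbert's syzygy theorem gives $\pd_A I'\leq n-1$, and
$I\cong I'\otimes_AR_G$ because $R_G$ is free over~$A$.

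For monomial ideals use induction on~$n$.  If $n=1$, then $I$ is
principal.  Otherwise write $R_G=S\otimes S'$, where $S'$ involves
only~$x_n$ and $S$ only the other variables.  Let $t_1<\dots<t_s$ be
the exponents of~$x_n$ in the monomial generators of~$I$.  Each
$I_j=\{f\in S\mid fx_n^{t_j}\in I\}$ is a finitely generated monomial
ideal, so $\pd_S I_j\leq n-2$.  The filtration of~$I$ by the
submodules $I\cap\ideal{x_n^{t_j}}$ has quotients
\[
  I_j\otimes\bigl(x_n^{t_j}S'/x_n^{t_{j+1}}S'\bigr)\ \text{ for } j<s,
  \qquad\text{and}\qquad I_s\otimes x_n^{t_s}S'.
\]
The second factors have projective dimension at most~$1$ over~$S'$.
Tensoring resolutions bounds the projective dimension of each quotient
by $n-1$.
\end{proof}

\begin{cor}\label{c:flat}
If $G$ is a product, then $R_G$ has graded flat dimension~$n$.  If in
addition $\rank G=n$, then $R_G$ has flat dimension~$n$.
\end{cor}
\begin{proof}
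Each ideal $I$ that must be tested is a directed union of ideals
covered by Lemma~\ref{l:fg}, so $R_G/I$ has flat dimension at
most~$n$.  For the lower bound, as in \cite[Example~2.5]{GM}, the
Koszul complex gives $\Tor_n(R_G/\ideal{\xx^{[\ee]}},\kk)=\kk$.
\end{proof}

\section{Global dimension \texorpdfstring{$n+1$}{n+1}}\label{s:global}

\begin{lemma}\label{l:aleph}
Let $G$ be a product, let $k\in\NN$, and let $I\subseteq R_G$ be
generated by at most $\aleph_k$ elements.  If $\rank G=n$, or if the
generators are monomials, then $\pd I\leq n+k$.
\end{lemma}
\begin{proof}
Index the generators by the ordinals $\alpha<\omega_k$, allowing
repetition, and let $I_\alpha$ be generated by those with index less
than~$\alpha$.  Then $\pd I_\alpha\leq n+k-1$, by Lemma~\ref{l:fg} if
$k=0$ and by induction otherwise.  Hence
$\pd(I_{\alpha+1}/I_\alpha)\leq n+k$, and Lemma~\ref{l:auslander}
applies.
\end{proof}

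\begin{lemma}\label{l:residue}
The $R_G$-module $\kk$ has projective dimension at least $n+1$.
\end{lemma}
\begin{proof}
Choose $\ee_0,\ee_1,\ldots\in G_1\times\dots\times G_n$ with every
coordinate strictly decreasing to~$0$.  The ideals
$J_j=\ideal{\xx^{[\ee_j]}}$ increase to~$\mm$, so $\kk$ is the direct
limit of the modules $B_j=R_G/J_j$.  This gives the telescope sequence
\[
  0\to\textstyle\bigoplus_jB_j\to\bigoplus_jB_j\to\kk\to0.
\]
Let $F$ be free with basis $f_0,f_1,\ldots$.  The Koszul complex gives
$\Ext^n(B_j,F)=F/J_jF$.  The surjection $B_j\to B_{j+1}$ lifts to a
map of Koszul complexes that in degree~$n$ is multiplication by
$\xx^{\ee_j-\ee_{j+1}}$.  If $\Ext^{n+1}(\kk,F)=0$, then the telescope
map is surjective on $\Ext^n(-,F)$, so there are $v_j\in F$ with
\[
  v_j-\xx^{\ee_j-\ee_{j+1}}v_{j+1}\equiv f_j \pmod{J_jF}
  \qquad\text{for all } j.
\]
Since $\xx^{\ee_0-\ee_j}J_j\subseteq J_0$, it follows that
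\[
  v_0\equiv\sum_{l=0}^{j}\xx^{\ee_0-\ee_l}f_l
  +\xx^{\ee_0-\ee_{j+1}}v_{j+1}\pmod{J_0F}.
\]
The monomial $\xx^{\ee_0-\ee_j}$ lies outside
$J_0+\ideal{\xx^{\ee_0-\ee_{j+1}}}$.  So $v_0$ has a nonzero
coefficient on every~$f_j$, which is impossible.
\end{proof}

\begin{thm}\label{t:n+1}
If $G$ is a countable product, then $R_G$ has graded global dimension
$n+1$.  If $G$ is a product of rank~$n$, then $R_G$ has global
dimension $n+1$.
\end{thm}
\begin{proof}
In both cases $G$ is countable, so every ideal is countably generated.
Lemma~\ref{l:aleph} gives $\pd R_G/I\leq n+1$ for each ideal~$I$ that
must be tested, and Lemma~\ref{l:residue} shows that the bound is
attained.
\end{proof}

\section{Graded global dimension for real exponents}\label{s:graded}

In this section $G=\RR^n$, so $R_G=R$.

\begin{lemma}\label{l:jump}
Let $0\to\bigoplus_{t\in T}B\to M'\to M\to0$ be exact, with $T$
uncountable.  Suppose that $M'$ has a resolution by free modules of
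rank less than~$|T|$.  If $\pd B\geq p$, then $\pd M\geq p+1$.
\end{lemma}
\begin{proof}
Choose a module~$N$ and a nonzero class $\xi\in\Ext^p(B,N)$.  Let
$X=\bigoplus_{t\in T}N$, with inclusions~$\iota_t$ and
projections~$\pi_t$.  If $\Ext^{p+1}(M,X)=0$, then some
$\eta\in\Ext^p(M',X)$ restricts to $\iota_t\xi$ on the $t$-th copy
of~$B$ for every~$t$.  Hence $\pi_t\eta\neq0$ for every~$t$.  But
$\eta$ is represented by a map to~$X$ from a free module of rank less
than~$|T|$, and the image of such a map involves fewer than $|T|$
summands.
\end{proof}

\begin{prop}\label{p:lower}
If $2m\leq n$ and $\aleph_m\leq2^{\aleph_0}$, then some graded
$R$-module has projective dimension at least $n+1+m$.
\end{prop}
\begin{proof}
For $T\subseteq[0,1]$, let $Q(T)$ be the quotient of $\kk[\RR^2_+]$ by
the monomials $x^ay^b$ with $a+b>1$ and the monomials $x^ty^{1-t}$
with $t\in T$.  The ideal defining $Q(\varnothing)$ is generated by
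its monomials with rational exponents, and there is an exact sequence
\begin{equation}\label{eq:Q}
  0\to\textstyle\bigoplus_{t\in T}\kk\to Q(\varnothing)\to Q(T)\to0.
\end{equation}
Choose $T_j\subseteq[0,1]$ of cardinality~$\aleph_j$ for $1\leq j\leq
m$.  For $0\leq j\leq m$ put
\[
  M_j=Q(T_1)\otimes\dots\otimes Q(T_j)\otimes\kk,
\]
where $Q(T_i)$ uses the variables $x_{2i-1},x_{2i}$ and the last
factor is the residue field in the remaining variables.  For $j\geq1$,
define $M_j'$ by replacing $Q(T_j)$ with $Q(\varnothing)$.  Tensoring
\eqref{eq:Q} with the other factors gives
\[
  0\to\textstyle\bigoplus_{t\in T_j}M_{j-1}\to M_j'\to M_j\to0.
\]
The module $M_j'$ is the quotient of~$R$ by a set~$\Lambda$ of at most
$\aleph_{j-1}$ monomials.  Its Taylor complex \cite{Tay} has one basis
element for each finite subset of~$\Lambda$, placed in the degree of
the least common multiple.  This complex resolves~$M_j'$, because in
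degree~$a$ it is the augmented chain complex of the full simplex on
the members of~$\Lambda$ dividing~$\xx^a$.  Its terms have rank at
most~$\aleph_{j-1}$.  Starting from $\pd M_0\geq n+1$
(Lemma~\ref{l:residue}), Lemma~\ref{l:jump} now gives $\pd M_j\geq
n+1+j$ by induction.
\end{proof}

\begin{defn}\label{d:convex}
An \emph{upset} is a subset $U\subseteq\RR^n_+$ with
$U+\RR^n_+\subseteq U$.  A subset $C\subseteq\RR^n_+$ is
\emph{order-convex} if $a\leq c\leq b$ and $a,b\in C$ imply $c\in C$;
equivalently, $C=U\minus V$ for upsets $V\subseteq U$.  Let $\kk\{C\}$
be the corresponding quotient of monomial ideals.  It has basis
$\{\xx^a\mid a\in C\}$ and depends only on~$C$.  Set
\[
  \Sigma(C)=\{\supp(b-a)\mid a,b\in C \text{ and } a\leq b\},
\]
a family of subsets of $\{1,\dots,n\}$ that is closed under taking
subsets.  The \emph{width} of $C\neq\varnothing$ is the largest size
of a member of~$\Sigma(C)$.
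\end{defn}

\begin{prop}\label{p:upper}
If $C$ is order-convex of width~$w$, then $\pd\kk\{C\}\leq
n+1+\lfloor w/2\rfloor$.
\end{prop}
\begin{proof}
Use induction on $|\Sigma(C)|$; an empty set contributes the zero
module.  Fix $\sigma\in\Sigma(C)$ of size~$w$, and let
\[
  D=\{b\in C\mid \supp(b-a)=\sigma\text{ for some }a\in C
  \text{ with }a\leq b\}.
\]
If $b\in D$ and $b\leq c\in C$, then maximality of~$\sigma$ forces
$c\in D$ and $\supp(c-b)\subseteq\sigma$.  Thus $\kk\{D\}$ is a
submodule of $\kk\{C\}$, and it is the direct sum of the modules
$\kk\{D\cap P\}$ over the translates~$P$ of the coordinate
subspace~$\RR^\sigma$.  Induction applies to the quotient
$\kk\{C\minus D\}$, because $\sigma\notin\Sigma(C\minus D)$.  It
remains to bound $\pd\kk\{E\}$ for $E=D\cap P\neq\varnothing$.

Let $U$ be the upset generated by~$E$.  If $b\in E$ and $a$ is as in
the definition of~$D$, then $E$ contains every $q\in P$ with
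$a_i<q_i<b_i$ for all $i\in\sigma$.  So $U$ is generated by the
countable set $E_0$ of points of~$E$ whose $\sigma$-coordinates are
rational.  Order-convexity of~$E$ makes $U\minus E$ an upset.  Let
$V\subseteq U\minus E$ be the upset generated by
\begin{itemize}
\item the set $U\minus P$, and
\item the points of $(U\cap P)\minus E$ with at most one irrational
$\sigma$-coordinate.
\end{itemize}
The first set is generated by the points $q+e_i/l$ with $q\in E_0$,
$i\notin\sigma$, and $l$ a positive integer.  The second lies on
countably many axis-parallel lines, and every subset of such a line
has a countable coinitial subset.  So $V$ is countably generated too,
and Lemma~\ref{l:aleph} gives $\pd\kk\{U\minus V\}\leq n+1$.

Put $W=(U\minus E)\minus V$, so that
\[
  0\to\kk\{W\}\to\kk\{U\minus V\}\to\kk\{E\}\to0
\]
is exact.  If $W$ is empty, the proof is complete.  Otherwise $W$ is
an order-convex subset of~$P$ in which every point has at least two
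irrational $\sigma$-coordinates.  Comparable points of~$W$ differ in
at most $w-2$ coordinates, or else the box between them would contain
a point with at most one irrational $\sigma$-coordinate.  Hence $W$
has width at most $w-2$, and $\Sigma(W)\subsetneq\Sigma(C)$ because
its members are proper subsets of~$\sigma$.  By induction
$\pd\kk\{W\}\leq n+\lfloor w/2\rfloor$, and the exact sequence gives
the desired bound on $\pd\kk\{E\}$.
\end{proof}

\begin{thm}\label{t:graded}
Write $2^{\aleph_0}=\aleph_\kappa$.  The graded global dimension
of~$R$ is
\[
  n+1+\min\{\kappa,\lfloor n/2\rfloor\}.
\]
\end{thm}
\begin{proof}
Proposition~\ref{p:lower} is the lower bound.  For a monomial
ideal~$I$, the exponents of the monomials outside~$I$ form an
order-convex set, so $\pd R/I\leq n+1+\lfloor n/2\rfloor$ by
Proposition~\ref{p:upper}.  If $\kappa$ is finite, then also $\pd
R/I\leq n+1+\kappa$ by Lemma~\ref{l:aleph}.
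\end{proof}

\begin{example}\label{e:values}
For $n=1,2,3$ the graded global dimension is $2,4,5$, respectively.
When $n=2$ it is attained by $R/\ideal{x^ty^{1-t}\mid 0\leq t\leq1}$,
by \eqref{eq:Q} and Lemma~\ref{l:jump}.  For $n=4$ it is~$6$ if the
continuum hypothesis holds and $7$ otherwise.
\end{example}

\section{Dense exponent sets}\label{s:dense}

Proposition~\ref{p:rank} rules out flat dimension~$n$ when $\rank
G>n$.  There is a second obstruction, which applies even to groups of
rank~$n$ such as $\ZZ[\frac13]^2+\ZZ(\frac12,\frac12)$.

\begin{prop}\label{p:nonproduct}
If $G$ is not a product, then $R_G$ has graded flat dimension at least
$n+1$.
\end{prop}
\begin{proof}
Write $\wedge$ for the coordinatewise minimum.  If $G_+$ were closed
under~$\wedge$, then $g_ie_i=g\wedge te_i$ would lie in~$G$ for every
$g\in G_+$, by taking $t\in G_i$ large, and $G$ would be a product.
So there are $a,b\in G_+$ with $p=a\wedge b\notin G$.  Choose
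$\ve_i\in G_i$ with $\ve_i>a_i+b_i$, and consider the ideals
\[
  J=\ideal{\xx^a,\xx^b,\xx^{[\ee]}}
  \qquad\text{and}\qquad
  I=\ideal{\xx^g\mid g\in G \text{ and } g\geq p}.
\]
Define a $\kk$-linear map $\varphi\colon J\otimes I\to\kk$ by sending
$\xx^f\otimes\xx^g$ to~$1$ if $f+g=a+b$ and $g\leq a$, and to~$0$
otherwise.

This map factors through $J\otimes_{R_G}I$.  To see it, compare its
values on $\xx^{f+h}\otimes\xx^g$ and $\xx^f\otimes\xx^{g+h}$, where
$\xx^f\in J$, $\xx^g\in I$, and $h\in G_+$.  Both vanish unless
$f+g+h=a+b$.  In that case $f\leq a+b$, so $\xx^f\in J$ forces $f\geq
b$ or $f\geq a$; that is, $g+h\leq a$ or $g+h\leq b$.  If $g+h\leq a$,
both values are~$1$.  If $g+h\leq b$, both are~$0$, since $g\leq a$
would give $p\leq g\leq a\wedge b$ and hence $p=g\in G$.

Now $b\not\leq a$, so $\varphi$ takes the value~$1$ on
$\xx^b\otimes\xx^a-\xx^a\otimes\xx^b$.  This element lies in the
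kernel of $J\otimes_{R_G}I\to I$, whence $\Tor_1(R_G/J,I)\neq0$.

The ideal $I$ is free over $\kk[\xx^{[\ee]}]$, on the monomials
$\xx^g\in I$ with $g_i<p_i+\ve_i$ for all~$i$.  Tensoring a free
resolution of~$I$ over~$R_G$ with the Koszul complex on~$\xx^{[\ee]}$
therefore resolves the graded module $I/\ideal{\xx^{[\ee]}}I$.  The
Koszul differentials vanish modulo~$J$, so
\[
  \Tor_{n+1}\bigl(R_G/J,\,I/\ideal{\xx^{[\ee]}}I\bigr)
  \cong\bigoplus_{j=0}^n\Tor_{n+1-j}(R_G/J,I)^{\binom nj}.
\]
The summand with $j=n$ is nonzero.
\end{proof}

\begin{thm}\label{t:which}
For a subgroup $G\subseteq\RR^n$ that meets each coordinate axis
densely, the following are equivalent.
\begin{enumerate}
\item $R_G$ has flat dimension~$n$ and global dimension~$n+1$.
\item $R_G$ has flat dimension at most~$n$.
\item $G$ is a product of $n$ subgroups of\/~$\RR$ of rank one.
\end{enumerate}
Moreover, $R_G$ has graded flat dimension~$n$ if and only if $G$ is a
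product.
\end{thm}
\begin{proof}
Plainly (1) implies~(2).  Given~(2), the group $G$ is a product by
Proposition~\ref{p:nonproduct} and has rank at most~$n$ by
Proposition~\ref{p:rank}.  Each factor is nonzero, so (3) holds.
Corollary~\ref{c:flat} and Theorem~\ref{t:n+1} show that (3)
implies~(1).  The last assertion combines Corollary~\ref{c:flat} with
Proposition~\ref{p:nonproduct}.
\end{proof}

\end{document}
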